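\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf 1}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathbf L}
\newcommand{\hG}{\widehat G}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}

\title{Lie groups of semilinear automorphisms\\ without factor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act smoothly on a continuous inverse algebra $A$, and let
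$E$ be a finitely generated projective right $A$-module. By a theorem of Neeb,
the semilinear lifts to $E$ of elements of $G$ form a Lie group extension
$\hG$ of an open subgroup of $G$ by $\GL_A(E)$. We give a short,
self-contained proof. The smooth maps into $\hG$ are specified in advance by
their action on $E$, and a single local section provides an atlas with exactly
these smooth maps. No cocycle is computed and no extension theory is used.\\
{\sl MSC:} 22E65, 58B34
\end{abstract}

\section*{Introduction}

The automorphisms of a vector bundle over a compact manifold $X$ form a Lie
group, which extends an open subgroup of $\Diff(X)$ by the gauge group
(\cite{ACM89}; see also \cite{Wo07}). They can be described algebraically as
the semilinear automorphisms of the $C^\infty(X)$-module of sections
(\cite{Ko76}). In \cite{Ne08}, Neeb found a non-commutative counterpart of this
Lie group. He replaces $C^\infty(X)$ by a continuous inverse algebra $A$, the
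diffeomorphism group by any Lie group $G$ acting smoothly on $A$, and the
sections by a finitely generated projective right $A$-module $E$. Let $\hG$ be
the group of pairs $(\phi,g)$, where $g\in G$ and $\phi$ is an additive
bijection of $E$ with $\phi(sa)=\phi(s)(g.a)$, and let $G_E$ be its image
in~$G$. The main result of that paper, \cite[Thm.~3.3]{Ne08}, states that
\[ \1\to\GL_A(E)\to\hG\to G_E\to\1 \]
is an extension of Lie groups. (It is formulated there for $G=G_E$, after
$G_E$ has been shown to be open.)

Neeb's proof is the only one we know in this generality. It obtains a local
section from the conjugacy of nearby idempotents in $M_n(A)$, extends it to
$G$, and computes the associated factor system $(S,\omega)$. It then checks
local smoothness of $S$, of $\omega$, and of a further function $\omega_g$ for
each $g\in G$. The last check has two cases, one of which needs a passage to
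$M_{2n}(A)$. The Lie group structure finally comes from the theory of
non-abelian extensions (\cite[Prop.~II.8]{Ne07}).

All of these steps can be avoided. Call a map $m\mapsto(\phi_m,g_m)$ from a
manifold to $\hG$ \emph{admissible} if $g_m$ and $\phi_m(s)$ are smooth
functions of $m$ and $(m,s)$, respectively. Products of admissible maps are
admissible by the chain rule, and for maps into $\GL_A(E)$ admissibility is
ordinary smoothness. So we only need a local section which is admissible
together with its pointwise inverse. For $E=pA^n$, the compression
$L_g(s)=p(g.s)$ is such a section, because $L_gL_{g^{-1}}$ is $A$-linear and
close to the identity (Lemma~\ref{lem:section}). Its translates give an atlas
whose smooth maps are the admissible ones (Theorem~\ref{thm:main}).

The ingredients have the following sources. On $E$, the compression agrees
near $\1$ with the section used by Neeb (Remark~\ref{rem:compare}). For
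homomorphisms, the equivalence of smoothness and admissibility is
\cite[Prop.~3.4(b)]{Ne08}, where it is derived from the theorem, and
Lemma~\ref{lem:families}(2) is the column argument from that derivation.
Specifying a smooth structure by the maps into it is the idea behind Souriau's
diffeologies (\cite{So80}), and testing smoothness through an action is a
standard device for groups without a manifold structure (cf.\
\cite[Introduction and App.~D]{GN26}). Our contribution is to make the
criterion the starting point of the construction, and to invert the section
inside $\End_A(E)$.

Sections~\ref{sec:1}--\ref{sec:3} contain the proof, including the standard
facts on continuous inverse algebras that it needs. In Section~\ref{sec:4} we
read off the Lie algebra of $\hG$ from the same atlas.

\subsection*{Preliminaries and notation}

Let $\K$ be $\mathbb R$ or $\mathbb C$. Locally convex spaces and manifolds
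are Hausdorff, manifolds are modeled on locally convex spaces, and smoothness
is understood in the sense of Bastiani, over $\mathbb R$ (cf.\
\cite[Ch.~1]{GN26}). We use only the elementary rules of this calculus, such
as the chain rule and the smoothness of continuous multilinear maps. No
completeness is assumed.

A \emph{locally convex algebra} is a unital associative $\K$-algebra with a
locally convex topology and jointly continuous multiplication. It is a
\emph{continuous inverse algebra} (CIA) if the units form an open set on which
inversion is continuous. An exact sequence $\1\to N\to H\to K\to\1$ of Lie
groups and smooth homomorphisms is an \emph{extension of Lie groups} if right
multiplication by $N$ makes $H\to K$ a smooth, locally trivial principal bundle.

We fix a CIA $A$, a Lie group $G$, a smooth action $(g,a)\mapsto g.a$ of $G$ on
$A$ by $\K$-algebra automorphisms, and a finitely generated projective right
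$A$-module $E$. The group $G$ acts entrywise on $A^n$ and $M_n(A)$. The letter
$M$, without a subscript, always denotes a manifold.

\section{Endomorphisms of projective modules}\label{sec:1}

In this section we make $\GL_A(E)$ a Lie group and describe the smooth maps
into it. The first lemma is known (\cite{Sw77}, \cite{Gl02},
\cite[Lemma~1.2]{Ne08}); its proof is included for completeness.

\begin{lemma}\label{lem:cia}
Let $B$ be a CIA.
\begin{enumerate}
\item[\rm(1)] Inversion in $B$ is smooth, so that $B^\times$ is a Lie group.
\item[\rm(2)] $M_n(B)$ is a CIA for each $n$.
\item[\rm(3)] $pBp$ is a CIA with identity $p$ for each idempotent $p\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\eta(b)=b^{-1}$ we have
$\eta(b+th)-\eta(b)=-t\,\eta(b+th)h\eta(b)$. Hence $\eta$ is $C^1$ with
$d\eta(b,h)=-\eta(b)h\eta(b)$. If $\eta$ is $C^k$, then so is $d\eta$, and
$\eta$ is $C^{k+1}$.

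For (2) and (3), it suffices to show that inversion is defined and continuous
near the identity, since $x^{-1}=(y^{-1}x)^{-1}y^{-1}$ then gives the same
near each unit~$y$.

(2) We use induction on $n$. For a block matrix near $\1$, with $a\in B$ and
$d\in M_{n-1}(B)$, both $a$ and $d-ca^{-1}b$ are near $\1$, hence invertible,
and
\[
\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=\begin{pmatrix}\1&0\\ ca^{-1}&\1\end{pmatrix}
\begin{pmatrix}a&0\\ 0&d-ca^{-1}b\end{pmatrix}
\begin{pmatrix}\1&a^{-1}b\\ 0&\1\end{pmatrix}.
\]
Each factor has an inverse depending continuously on the given matrix.

(3) For $x\in pBp$ near $p$, the element $y=x+\1-p$ is a unit of $B$ commuting
with $p$. As $x=py$, the inverse of $x$ in $pBp$ is $py^{-1}$.
\end{proof}

We write $E=pA^n$ with an idempotent $p\in M_n(A)$ and give $E$ the subspace
topology. If $e_1,\dots,e_n$ is the standard basis of $A^n$, then
\begin{equation}\label{eq:gen}
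s=\sum_{i=1}^n(pe_i)s_i\qquad\text{for }s=(s_i)\in E.
\end{equation}
Thus an $A$-linear map $\phi$ from $E$ to a submodule of some $A^k$ is left
multiplication by the matrix with columns $\phi(pe_i)$. In particular, it is
continuous, so the topology of $E$ does not depend on the presentation.
Passing to this matrix identifies the algebra $\End_A(E)$ with $pM_n(A)p$.
By Lemma~\ref{lem:cia}, $\End_A(E)$ is a CIA, and
\[ N:=\GL_A(E)=\End_A(E)^\times \]
is a Lie group.

\begin{definition}
A family $(\phi_m)_{m\in M}$ of maps $E\to E$ is a \emph{smooth family} if
$M\times E\to E$, $(m,s)\mapsto\phi_m(s)$, is smooth.
\end{definition}

\begin{lemma}\label{lem:families}
{\rm(1)} If $(\phi_m)$ and $(\psi_m)$ are smooth families, then so is
$(\phi_m\circ\psi_m)$.

{\rm(2)} A map $M\to\End_A(E)$, $m\mapsto\phi_m$, is smooth if and only if
$(\phi_m)$ is a smooth family.
\end{lemma}

\begin{proof}
(1) is the chain rule. In (2), a smooth map gives a smooth family because
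$pM_n(A)p\times E\to E$ is continuous and bilinear. Conversely, for a smooth
family the columns $\phi_m(pe_i)$ are smooth in $m$. So the matrix of $\phi_m$
is smooth as a map into $M_n(A)$, and therefore into the range $pM_n(A)p$ of
the continuous projection $x\mapsto pxp$.
\end{proof}

\section{Semilinear maps and a local section}\label{sec:2}

We now introduce the group $\hG$ and the maps into it which are to become
smooth. Then we construct the local section.

\begin{definition}
For $g\in G$, an additive map $\phi\colon E\to E$ is \emph{$g$-semilinear} if
\[ \phi(sa)=\phi(s)(g.a)\qquad\text{for }s\in E,\ a\in A. \]
By \eqref{eq:gen}, we then have $\phi(s)=\sum_i\phi(pe_i)(g.s_i)$, so $\phi$
is $\K$-linear and continuous. The composite of a $g$-semilinear and an
$h$-semilinear map is $gh$-semilinear, and the inverse of a $g$-semilinear
bijection is $g^{-1}$-semilinear. Therefore
\[ \hG:=\{(\phi,g): g\in G,\ \phi\text{ is a $g$-semilinear bijection of }E\} \]
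is a group under componentwise multiplication. We identify the kernel of
$q\colon\hG\to G$, $(\phi,g)\mapsto g$, with $N$, and put $G_E:=q(\hG)$.
\end{definition}

\begin{definition}
A map $M\to\hG$, $m\mapsto(\phi_m,g_m)$, is \emph{admissible} if
$m\mapsto g_m$ is smooth and $(\phi_m)$ is a smooth family.
\end{definition}

Admissibility is local on $M$ and is preserved by precomposition with smooth
maps. Moreover, Lemma~\ref{lem:families} and the continuity of semilinear maps
give:
\begin{enumerate}
\item[(A1)] Constant maps and pointwise products of admissible maps are
admissible.
\item[(A2)] A map with values in $N$ is admissible if and only if it is smooth
as a map into the Lie group $N$.
\end{enumerate}

\begin{lemma}\label{lem:section}
There are an open $\1$-neighborhood $U\subseteq G$ and a map
$\sigma\colon U\to\hG$ with $q\circ\sigma=\id_U$ such that $\sigma$ and
$g\mapsto\sigma(g)^{-1}$ are admissible.
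\end{lemma}

\begin{proof}
The maps
\[ L_g\colon E\to E,\qquad L_g(s):=p(g.s)\qquad(g\in G) \]
form a smooth family, $L_g$ is $g$-semilinear, and $L_{\1}=\id_E$. Hence
$c(g):=L_gL_{g^{-1}}$ is $A$-linear, and $c\colon G\to\End_A(E)$ is smooth by
Lemma~\ref{lem:families}. Since $c(\1)=\id_E$ and $N$ is open in $\End_A(E)$,
\[ U:=\{g\in G: c(g)\in N\text{ and }c(g^{-1})\in N\} \]
is an open $\1$-neighborhood. For $g\in U$, both $L_gL_{g^{-1}}$ and
$L_{g^{-1}}L_g$ are bijective. So $L_g$ is bijective, with
\[ L_g^{-1}=L_{g^{-1}}\,c(g)^{-1}. \]
As inversion in $N$ is smooth, $(L_g^{-1})_{g\in U}$ is a smooth family by
Lemma~\ref{lem:families}. We may thus take $\sigma(g):=(L_g,g)$.
\end{proof}

\section{The Lie group extension}\label{sec:3}

This section contains the main theorem. Its case $G_E=G$ includes
\cite[Thm.~3.3]{Ne08}.

\begin{theorem}\label{thm:main}
Let $G$ be a Lie group acting smoothly by automorphisms on a CIA $A$, and let
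$E$ be a finitely generated projective right $A$-module. Then $G_E$ is open
in $G$, and $\hG$ has a unique manifold structure for which the smooth maps
into $\hG$ are exactly the admissible ones. With this structure, $\hG$ is a
Lie group acting smoothly on $E$, and
\[ \1\to\GL_A(E)\to\hG\overset{q}{\longrightarrow}G_E\to\1 \]
is an extension of Lie groups.
\end{theorem}

\begin{proof}
Take $U$ and $\sigma$ from Lemma~\ref{lem:section}. The subgroup $G_E$ contains
$U$, so it is open. For $\alpha\in\hG$, put $U_\alpha:=q(\alpha)U$ and
\[ \sigma_\alpha\colon U_\alpha\to\hG,\qquad
\sigma_\alpha(g):=\alpha\,\sigma\big(q(\alpha)^{-1}g\big). \]
This is a section of $q$, and both $\sigma_\alpha$ and its pointwise inverse
are admissible by (A1). The map
\[ \Phi_\alpha\colon U_\alpha\times N\to q^{-1}(U_\alpha),\qquad
(g,u)\mapsto\sigma_\alpha(g)u, \]
is admissible by (A1) and (A2). It is bijective, with
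$\Phi_\alpha^{-1}(\beta)=\big(q(\beta),\,\sigma_\alpha(q(\beta))^{-1}\beta\big)$.
We claim that, for any $f\colon M\to q^{-1}(U_\alpha)$,
\begin{equation}\label{eq:key}
f\text{ is admissible}\iff\Phi_\alpha^{-1}\circ f\text{ is smooth.}
\end{equation}
If $f$ is admissible, the first component $q\circ f$ is smooth. The second is a
product of admissible maps and has values in $N$, so it is smooth by (A2). The
converse holds because $\Phi_\alpha$ is admissible.

\smallskip
\emph{The manifold structure.} Applying \eqref{eq:key} to the restriction of
$\Phi_\beta$ to the open set $(U_\alpha\cap U_\beta)\times N$ shows that all
transition maps $\Phi_\alpha^{-1}\circ\Phi_\beta$ are smooth. The $\Phi_\alpha$
commute with the projections to $G_E$ and with right multiplication by $N$.
They are therefore the local trivializations of a smooth principal $N$-bundle
$q\colon\hG\to G_E$, whose total space is Hausdorff because $G_E$ and $N$ are.

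If $f\colon M\to\hG$ is smooth or admissible, the sets
$(q\circ f)^{-1}(U_\alpha)$ form an open cover of $M$. By \eqref{eq:key}, the
two properties are equivalent. This determines the manifold structure, since
the identity map between two such structures is smooth in both directions.

\smallskip
\emph{The group operations.} Multiplication is the pointwise product of the
two projections $\hG\times\hG\to\hG$. These are smooth, hence admissible, so
multiplication is admissible, hence smooth. Inversion composed with
$\Phi_\alpha$ is the admissible map $(g,u)\mapsto u^{-1}\sigma_\alpha(g)^{-1}$,
so inversion is smooth. The inclusion $N\to\hG$ is smooth by (A2). Finally,
$\id_{\hG}$ is admissible, which shows that $\hG$ acts smoothly on $E$.
\end{proof}

As a first consequence we recover \cite[Prop.~3.4(c)]{Ne08}.

\begin{corollary}
The extension splits by a smooth homomorphism if and only if $G_E$ has a smooth
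action on $E$ in which each $g$ acts $g$-semilinearly.
\end{corollary}

\begin{proof}
Such an action is the same as an admissible homomorphism $G_E\to\hG$ which is
a section of $q$.
\end{proof}

\begin{remark}\label{rem:compare}
(a) Smooth families are defined in terms of the topology of $E$ alone. By
Lemma~\ref{lem:families}(2) and Theorem~\ref{thm:main}, the Lie group
structures on $\GL_A(E)$ and $\hG$ are therefore independent of $n$ and $p$.

(b) They are also the structures of \cite{Ne08}. For $\GL_A(E)$ the definitions
agree. The identity map from Neeb's Lie group $\hG$ to ours is admissible by
\cite[Prop.~3.4(a)]{Ne08}, hence smooth, and its inverse is smooth by
\cite[Prop.~3.4(b)]{Ne08}. In fact, his local section is
\[ s\mapsto\big(p(g.p)+(\1-p)(\1-g.p)\big)(g.s), \]
and this equals $L_g(s)$ for $s\in E$, because $(g.p)(g.s)=g.s$.

(c) We used the continuous inverse property of $A$ only to see that
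$\End_A(E)$ is a CIA. The theorem thus holds for every locally convex algebra
$A$ and every module $E=pA^n$ for which $pM_n(A)p$ is a CIA.
\end{remark}

\section{The Lie algebra of the extension}\label{sec:4}

We conclude by recovering \cite[Prop.~4.7]{Ne08}, again without a cocycle.
Write $\g=\Lie(G)$ and $\widehat\g=\Lie(\hG)$, and let $\gl(E)$ be the Lie
algebra of continuous linear operators on $E$. For $x\in\g$ and $v$ in $A$ or
$A^n$, let $x.v$ be the derivative of $g\mapsto g.v$ at $\1$ in the
direction~$x$.

\begin{proposition}
The Lie algebra $\widehat\g$ is isomorphic to the subalgebra
\[ \widetilde\g:=\{(D,x): D(sa)=D(s)a+s(x.a)\text{ for all }s\in E,\ a\in A\} \]
of $\gl(E)\times\g$.
\end{proposition}

\begin{proof}
For $s\in E$, consider the smooth orbit map $F_s\colon\hG\to E$,
$(\phi,g)\mapsto\phi(s)$. For $\xi\in\widehat\g$, the formula
$D_\xi s:=dF_s(\xi)$ defines an element of $\gl(E)$, since the action is smooth
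and linear. The left invariant vector field $\xi_l$ satisfies
$\xi_lF_s=F_{D_\xi s}$. Evaluating
$[\xi,\zeta]_lF_s=\xi_l\zeta_lF_s-\zeta_l\xi_lF_s$ at $\1$ gives
$D_{[\xi,\zeta]}=[D_\xi,D_\zeta]$. So
$\Psi(\xi):=(D_\xi,\Lie(q)\xi)$ is a homomorphism
$\widehat\g\to\gl(E)\times\g$.

The trivialization $\Phi_{\1}$ identifies $\widehat\g$ with
$\g\times\End_A(E)$. Differentiating $F_s(\Phi_{\1}(g,u))=p(g.(us))$ at
$(\1,\1)$, we find
\[ \Psi(x,b)=(\nabla_x+b,\,x),\qquad\text{where }\nabla_xs:=p(x.s). \]
Since $\nabla_x(sa)=(\nabla_xs)a+s(x.a)$, a pair $(D,x)$ lies in
$\widetilde\g$ exactly when $D-\nabla_x$ is $A$-linear. Hence $\Psi$ is a
bijection onto $\widetilde\g$.
\end{proof}

\begin{thebibliography}{ACM89}

\bibitem[ACM89]{ACM89}
M.~C.~Abbati, R.~Cirelli, A.~Mani\`a and P.~Michor,
\emph{The Lie group of automorphisms of a principal bundle},
J. Geom. Phys. \textbf{6} (1989), 215--235.

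\bibitem[Gl02]{Gl02}
H.~Gl\"ockner, \emph{Algebras whose groups of units are Lie groups},
Studia Math. \textbf{153} (2002), 147--177.

\bibitem[GN26]{GN26}
H.~Gl\"ockner and K.-H.~Neeb, \emph{Infinite-Dimensional Lie Groups},
arXiv:2602.12362.

\bibitem[Ko76]{Ko76}
Y.~Kosmann, \emph{On Lie transformation groups and the covariance of
differential operators}, in: Differential Geometry and Relativity, Reidel,
Dordrecht, 1976, 75--89.

\bibitem[Ne07]{Ne07}
K.-H.~Neeb, \emph{Non-abelian extensions of infinite-dimensional Lie groups},
Ann. Inst. Fourier \textbf{57} (2007), 209--271.

\bibitem[Ne08]{Ne08}
K.-H.~Neeb, \emph{Lie group extensions associated to projective modules of
continuous inverse algebras}, Arch. Math. (Brno) \textbf{44} (2008), 465--489.
Statement numbers refer to arXiv:0802.2993.

\bibitem[So80]{So80}
J.-M.~Souriau, \emph{Groupes diff\'erentiels}, in: Lecture Notes in Math.
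\textbf{836}, Springer, 1980, 91--128.

\bibitem[Sw77]{Sw77}
R.~G.~Swan, \emph{Topological examples of projective modules},
Trans. Amer. Math. Soc. \textbf{230} (1977), 201--234.

\bibitem[Wo07]{Wo07}
C.~Wockel, \emph{Lie group structures on symmetry groups of principal bundles},
J. Funct. Anal. \textbf{251} (2007), 254--288.

\end{thebibliography}

\end{document}
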